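\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Sharp Lipschitz homotopy convergence]{Lipschitz homotopy convergence of Alexandrov spaces with the sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\ca}{\mathcal}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\begin{abstract}
We prove that noncollapsed Alexandrov spaces which are sufficiently close in the Gromov--Hausdorff distance are Lipschitz homotopy equivalent, with the Lipschitz constants of the maps and of the homotopies arbitrarily close to $1$. There is no restriction on the singularities. The proof also gives almost $1$-Lipschitz approximations from a collapsing sequence to its limit. We show that the Lipschitz constants need not approach $1$ at a linear rate.
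\end{abstract}
\maketitle

\section{Introduction}

For $n\ge1$ and $v>0$, we write $\ca A(n,v)$ for the class of $n$-dimensional Alexandrov spaces of curvature $\ge-1$ in which every unit ball has volume $\ge v$. These spaces may be noncompact and may have boundary. For a suitable $v$, this class contains the moduli space $\ca A(n,D,v_0)$ of spaces with diameter $\le D$ and volume $\ge v_0$.

By Perelman's stability theorem \cite{Per1}, \cite{Kap2}, nearby members of $\ca A(n,D,v_0)$ are homeomorphic. Mitsuishi and Yamaguchi \cite[Theorem 1.2]{MY} proved that an $\e$-approximation between them is close to a Lipschitz homotopy equivalence. Fujioka, Mitsuishi and Yamaguchi \cite{FMY} bounded the Lipschitz constants by a large number $C(n,D,v_0)$. In a recent preprint, Lebedeva \cite{Le} obtains homeomorphisms with a uniform bi-Lipschitz constant throughout $\ca A(n,v)$.

A bi-Lipschitz constant cannot in general tend to $1$ as $\e\to0$, as one sees by rounding the corners of a square (see \cite[\S1]{Le}). Maps with constants close to $1$ have been constructed on the almost regular part (\cite{BGP}, \cite{Ya}). We show that for Lipschitz homotopy equivalences, every constant greater than $1$ can be achieved on the whole space.

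The symbol $\tau(\e)$ stands for a positive function that tends to $0$ with $\e$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $L>1$ there is $C=C(n,v,L)$ with the following property. Let $M,M'\in\ca A(n,v)$, and let $\theta:M\to M'$ be an $\e$-approximation with $\e\le1/C$. Then there are $L$-Lipschitz maps
\begin{gather*}
f:M\to M',\qquad g:M'\to M,\\
H:M\times[0,C\e]\to M,\qquad H':M'\times[0,C\e]\to M'
\end{gather*}
such that
\begin{enumerate}
\item $H$ is a homotopy from $g\circ f$ to $1_M$, and $H'$ is a homotopy from $f\circ g$ to $1_{M'}$;
\item $|f(x),\theta(x)|\le C\e$ for all $x\in M$;
\item whenever $E\subset M$ and $E'\subset M'$ are extremal subsets and the Hausdorff distance between $\theta(E)$ and $E'$ is less than $\e$, we have $f(E)\subset E'$, $g(E')\subset E$, $H_t(E)\subset E$ and $H'_t(E')\subset E'$ for all $t$.
\end{enumerate}
\end{thm}

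The range $L>1$ is optimal: there is no $1$-Lipschitz map from a round sphere onto a larger one of the same dimension.

\begin{cor}\label{cor:tau}
For small $\e$, every $\e$-approximation between spaces in $\ca A(n,v)$ is $\tau(\e)$-close to a $(1+\tau(\e))$-Lipschitz homotopy equivalence, whose homotopy inverse and homotopies are also $(1+\tau(\e))$-Lipschitz. Here $\tau$ depends only on $n$ and $v$.
\end{cor}

In particular, the infimum of the Lipschitz constants in a homotopy class of maps from or to $M$ varies continuously under noncollapsing convergence of $M$.

Theorem \ref{thm:main} comes from an approximation theorem in which only the target has to be noncollapsed.

\begin{thm}\label{thm:approx}
For every $L>1$ there is $C=C(n,v,L)$ with the following property. Let $X$ be an Alexandrov space of curvature $\ge-1$ and of any dimension, possibly infinite. Let $M\in\ca A(n,v)$ and $0<\e\le1/C$, and let $\theta:X\to M$ be any map with
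\[
|\theta(x),\theta(x')|\le|xx'|+\e\qquad(x,x'\in X).
\]
Then there is an $L$-Lipschitz map $f:X\to M$ with $|f(x),\theta(x)|\le C\e$ for all $x\in X$. The same holds if $X$ is an $\mathrm{RCD}(-1,N)$ space with $N<\infty$, and then $C$ also depends on $N$.
\end{thm}

\begin{cor}\label{cor:collapse}
Let $X_i$ be Alexandrov spaces of curvature $\ge-1$, or $\mathrm{RCD}(-1,N)$ spaces, converging to a compact finite-dimensional Alexandrov space $M$ of curvature $\ge-1$. Then there are $(1+\e_i)$-Lipschitz $\e_i$-approximations $X_i\to M$ with $\e_i\to0$.
\end{cor}

When $M$ has only weak singularities, collapsing Alexandrov spaces admit almost Lipschitz submersions onto $M$ by Yamaguchi \cite{Ya}; see also \cite{Fu}, \cite{JY}. Corollary \ref{cor:collapse} extends the upper Lipschitz bound in those results to arbitrary $M$.

As in \cite[Theorem 1.4]{MY} and \cite{FMY}, one can prescribe an almost isometry on the regular part. This is a special case of the following.

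\begin{thm}\label{thm:gluing}
Let $1\le L_0<L$, and let $C$ in Theorem \ref{thm:main} depend also on $L_0$. If $\theta$ is $L_0$-Lipschitz on the $C\e$-neighborhood of a subset $A\subset M$, then $L$-Lipschitz maps satisfying (1) and (2) can be chosen with $f=\theta$ on $A$.
\end{thm}

One might hope to take $\tau(\e)=C\e$ in Corollary \ref{cor:tau}. This fails even for smooth spheres.

\begin{thm}\label{thm:rate}
For $n\ge2$ there is $c>0$ such that for every small $\e>0$, some Riemannian metric $g$ on $S^n$ with sectional curvature in $[1/2,2]$ has the following properties. The identity from $(S^n,g)$ to the unit sphere is an $\e$-approximation, but every homotopy equivalence from $(S^n,g)$ to the unit sphere has Lipschitz constant at least $1+c\,\e^{4/5}$.
\end{thm}

Our maps are in general not injective, so Theorem \ref{thm:main} does not contain the theorem of \cite{Le}. The proofs use none of the stability theorems quoted above.

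\medskip\noindent
{\bf Organization}.
In Section \ref{sec:prelim} we introduce corrections of maps and collect known facts. Theorem \ref{thm:approx} is proved in Sections \ref{sec:local} and \ref{sec:global}. Section \ref{sec:local} corrects a map near an almost flat $k$-dimensional disk in the target. Section \ref{sec:global} assembles these corrections by a downward induction on $k$, in the manner of \cite{Per1}. Theorem \ref{thm:main} and the corollaries are proved in Section \ref{sec:appl}, Theorem \ref{thm:gluing} in Section \ref{sec:gluing}, and Theorem \ref{thm:rate} in Section \ref{sec:rate}.

\section{Preliminaries}\label{sec:prelim}

We write $|xy|$ or $|x,y|$ for distances, $B(A,r)$ for the open $r$-neighborhood of $A$, and $\lambda X$ for $X$ with its metric multiplied by $\lambda$. Products carry the Euclidean product metric. Maps are not assumed to be continuous, and \emph{short} means $1$-Lipschitz. An \emph{$\e$-approximation} is a map that changes distances by less than $\e$ and whose image meets every open $\e$-ball.

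\subsection{Corrections of maps}

For $\theta:X\to M$ and $\eta\ge0$, put
\[
\ex_\eta(\theta;x,x')=\max\{|\theta(x),\theta(x')|-e^\eta|xx'|,\,0\}.
\]
We call $\theta$ \emph{$\e$-short} if $\ex_0(\theta;\cdot,\cdot)\le\e$. Below, $M$ is a finite-dimensional Alexandrov space; extremal subsets are recalled in \S\ref{ssec:flow}.

\begin{defn}
Let $\e>0$ be given, let $\theta:X\to M$ be $\e$-short, and let $Z\subset X$. A map $\hat\theta:X\to M$ is an \emph{$(\eta,s)$-correction of $\theta$ along $Z$} if
\begin{itemize}
\item[(C1)] $|\hat\theta(x),\theta(x)|\le s$ for all $x$, and $\hat\theta=\theta$ outside $B(Z,s)$;
\item[(C2)] $\ex_\eta(\hat\theta;x,x')\le\ex_0(\theta;x,x')$ for all $x,x'$, and the left side vanishes if $x$ or $x'$ lies in $Z$;
\item[(C3)] if $E\subset M$ is extremal and $|\theta(x),E|\le\e$, then $|\hat\theta(x),E|\le|\theta(x),E|$, and the left side vanishes if $x\in Z$.
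\end{itemize}
\end{defn}

Thus an $(\eta,s)$-correction along all of $X$ is $e^\eta$-Lipschitz.

\begin{lem}\label{lem:combine}
Let $\theta:X\to M$ be $\e$-short.
\begin{enumerate}
\item If $\theta_1$ is an $(\eta_1,s_1)$-correction of $\theta$ along $Z_1$, then $\theta_1:e^{\eta_1}X\to M$ is $\e$-short. Any $(\eta_2,s_2)$-correction of this map along $Z_2$ is an $(\eta_1+\eta_2,s_1+s_2)$-correction of $\theta$ along $Z_1\cup Z_2$.
\item Let $\eta\le1$ and $\e\le\eta r$, and let $Z_a\subset X$ be sets at mutual distances $\ge5r$. If $\theta$ has an $(\eta,\eta r)$-correction $\theta_a$ along each $Z_a$, then it has one along $\bigcup_aZ_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows by chaining the inequalities in the definition. For (2), put $\hat\theta=\theta_a$ on $B(Z_a,\eta r)$ and $\hat\theta=\theta$ elsewhere. If $x$ and $x'$ lie in two different neighborhoods, then $|xx'|\ge3r$, and
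\[
|\hat\theta(x),\hat\theta(x')|\le|xx'|+\e+2\eta r\le e^\eta|xx'|.
\]
On any other pair of points, $\hat\theta$ agrees with a single $\theta_a$.
\end{proof}

\subsection{Alexandrov spaces}

Alexandrov spaces are complete length spaces; see \cite{BGP} for the facts in this subsection. By the Bishop--Gromov inequality, $\vol B(p,r)\ge c(n)vr^n$ for $p\in M\in\ca A(n,v)$ and $r\le1$. Hence if $M_i\in\ca A(n,v)$ and $r_i\to0$, then $(r_i^{-1}M_i,p_i)$ subconverges to a nonnegatively curved space of dimension exactly $n$.

A \emph{$(k,\delta)$-strainer} at $p$ consists of $k$ pairs $(a^j,b^j)$ such that the comparison angles $\tilde\angle a^jpb^j$ exceed $\pi-\delta$, and the comparison angles at $p$ between points of different pairs exceed $\pi/2-\delta$. Its \emph{length} is the least distance from $p$ to these points. For $k=0$ there is no condition, and the length is infinite.

We use two standard facts.
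\begin{itemize}
\item[(A1)] For each $\delta>0$, a compact subset of a finite-dimensional Alexandrov space contains only finitely many points without a $(1,\delta)$-strainer. Indeed, by convergence to the tangent cone, each point has a punctured neighborhood consisting of $(1,\delta)$-strained points.
\item[(A2)] Let $\Sigma$ be a space of directions of dimension $\le m-1$, where $m\ge1$. Let $\xi\in\Sigma$ and $0<\omega\le1$. Then an $\omega$-separated set of points at distance $\pi/2$ from $\xi$ has at most $c_m\omega^{2-m}$ elements. Indeed, there is a noncontracting map $\Sigma\to S^{m-1}$ preserving the distances from $\xi$. For $m=1$ the set is empty.
\end{itemize}

\subsection{Gradient flows}\label{ssec:flow}

We follow \cite[\S\S1, 2, 4]{Pet}. A function is \emph{$\lambda$-concave} along a unit speed geodesic if its second derivative is at most $\lambda$ in the sense of distributions. On a space with boundary, a \emph{semiconcave} function is required to be semiconcave on the double. A smooth nondecreasing function of the distance from a closed set is semiconcave if it is constant near that set. Finite sums and minima of semiconcave functions are semiconcave.

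A Lipschitz semiconcave function $F$ has a gradient flow, defined for all $t\ge0$. A gradient curve $z_t$ has right speed $|\nabla F|$ and satisfies $\frac{d^+}{dt}F(z_t)=|\nabla F|^2$. The \emph{extremal subsets} of \cite{PP} are closed sets invariant under all such flows \cite[\S4.1]{Pet}.

If $F$ is $(-\lambda)$-concave along a minimal geodesic from $z_t$ to a point $q$, then the first variation formula gives
\begin{equation}\label{eq:evi}
\frac{d^+}{dt}\frac{|z_tq|^2}2\le F(z_t)-F(q)-\frac\lambda2|z_tq|^2.
\end{equation}
Let $z'_t$ be a gradient curve of another function $F'$, and suppose that both functions are $(-\lambda)$-concave along a minimal geodesic from $z_t$ to $z_t'$. Varying both ends, as in \cite[2.1.4]{Pet}, we have for almost all $t$
\begin{equation}\label{eq:evi2}
\frac{d}{dt}\frac{|z_tz_t'|^2}2\le(F-F')(z_t)-(F-F')(z'_t)-\lambda|z_tz'_t|^2.
\end{equation}

\subsection{Maps into a Euclidean ball}

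From now on, $\ca X$ is either the class of all Alexandrov spaces of curvature $\ge-1$, or the class of $\mathrm{RCD}(-1,N)$ spaces with a fixed $N<\infty$. If $X\in\ca X$ and $\lambda\ge1$, then $\lambda X\in\ca X$. The only other property of $\ca X$ needed for Theorem \ref{thm:approx} is the following one. Let $\BB\subset\R^k$ be the closed ball of radius $2$ about the origin.

\begin{lem}\label{lem:euclid}
Let $X_i\in\ca X$ and $r_i,\e_i\to0$, and let $w_i:r_i^{-1}X_i\to\BB$ be $\e_i$-short. Then there are short maps $u_i:r_i^{-1}X_i\to\BB$ with $\sup|u_i-w_i|\to0$.
\end{lem}

\begin{proof}
It suffices to find $(1+o(1))$-Lipschitz approximations with values in $\R^k$, since we can project them to $\BB$ and multiply by constants tending to $1$.

In the Alexandrov case we use the Kirszbraun theorem of Lang and Schroeder (\cite{LS}, \cite[5.1]{AKP}): for $\kappa\le0$, a short map from a subset of an Alexandrov space of curvature $\ge\kappa$ to a complete $\mathrm{CAT}(\kappa)$ space has a short extension to the whole space. Let $\exp_i$ be an exponential map of the $k$-dimensional hyperbolic space of curvature $-r_i^2$. It is $(1+o(1))$-Lipschitz on $\BB$, and its inverse is short. On a maximal $\sqrt{\e_i}$-separated set, $w_i$ is $(1+\sqrt{\e_i})$-Lipschitz. So $\exp_i(c_iw_i)$ is short on this set for suitable $c_i\to1$. Extend this map and compose it with $\exp_i^{-1}$.

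In the RCD case, the heat semigroup of $r_i^{-1}X_i$ satisfies
\begin{gather*}
\Lip P_t\phi\le e^t\Lip\phi,\qquad\Lip P_t\phi\le Ct^{-1/2}\sup|\phi|,\\
\sup|P_t\phi-\phi|\le C\sqrt t\,\Lip\phi
\end{gather*}
for $0<t\le1$, with $C=C(N)$. The first two estimates are in \cite[\S6]{AGS}, and the third follows from the Gaussian bounds of \cite{JLZ}. Making $w_i$ constant on the cells of a fine countable Borel partition and enlarging $\e_i$, we may assume that $w_i$ is Borel. For a unit vector $\xi$, the function $\langle w_i,\xi\rangle$ differs by at most $\e_i$ from the short function $x\mapsto\inf_{x'}(\langle w_i(x'),\xi\rangle+|xx'|)$. Hence $P_{\e_i}w_i$ is $(e^{\e_i}+C\sqrt{\e_i})$-Lipschitz and $o(1)$-close to $w_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:approx} (local case)}\label{sec:local}

\subsection*{Setting and strategy}

Fix $0\le k\le n$. Let $M_i\in\ca A(n,v)$ and $0<r_i\le\delta_i\to0$. Suppose that $p_i\in M_i$ has a $(k,\delta_i)$-strainer $(a_i^j,b_i^j)$ of length $>r_i/\delta_i$. On $W_i=r_i^{-1}M_i$, define
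\[
\varphi_i^j=|a_i^j,\cdot\,|-|a_i^jp_i|,\qquad\bar\varphi_i^j=|b_i^j,\cdot\,|-|b_i^jp_i|,\qquad\varphi_i=(\varphi_i^1,\dots,\varphi_i^k).
\]
The geodesics from $p_i$ to the strainer points subconverge to $k$ mutually orthogonal lines. By the splitting theorem, after passing to a subsequence we have
\[
(W_i,p_i)\to(\R^k\times Y,(0,y_0)),\qquad m:=\dim Y=n-k,
\]
where $Y$ has curvature $\ge0$, and both $\varphi_i$ and $-\bar\varphi_i$ converge to the projection to $\R^k$. We fix this convergent sequence throughout the section.

For each fixed $R$, the following holds on $B(p_i,R)\subset W_i$:
\begin{equation}\label{eq:strainer}
\text{$\varphi_i^j$, $\bar\varphi_i^j$ are $o(1)$-concave, and $\varphi_i$ is $(1+o(1))$-Lipschitz.}
\end{equation}
The first assertion is triangle comparison. For the second, note that $(a_i^j,b_i^j)$ is a $(k,o(1))$-strainer at every point of the ball. If $z_i\ne z_i'$ lie in the ball, the splitting argument therefore applies to $(|z_iz_i'|^{-1}W_i,z_i)$. It shows that $(\varphi_i-\varphi_i(z_i))/|z_iz_i'|$ subconverges to a projection, which is short.

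Fix any point $y_*\in Y$. Put $K=\BB\times\{y_*\}$, and take compact sets $K_i\subset W_i$ converging to $K$. The goal of this section is the following.

\begin{prop}\label{prop:local}
For any $\eta,s>0$ there is $\rho>0$ with the following property. Let $X_i\in\ca X$ and $\e_i\to0$. Let $\theta_i:r_i^{-1}X_i\to W_i$ be $\e_i$-short, and suppose $\theta_i(Z_i)\subset B(K_i,\rho)$. Then for all large $i$, the map $\theta_i$ has an $(\eta,s)$-correction along $Z_i$.
\end{prop}

We shall construct functions $F_u$, $u\in\BB$, which are almost $(-1)$-concave and whose maximum points $\sigma(u)$ sweep out a disk near $K_i$. The point $\theta_i(x)$ is then moved by the gradient flow of $F_{u(x)}$, where $u(x)$ is a short approximation of its $\R^k$-coordinate. The flow time is infinite on $Z_i$ and decreases slowly to zero away from $Z_i$.

The counting argument in Step 1 is Perelman's \cite[3.6]{Per2}; see \cite{PP}, \cite{Kap1}, \cite{FMY} for its use on nearby spaces, and \cite{Ne} for concave functions with almost optimal constants. Adding opposite distance functions to restore semiconcavity is a device also used in \cite{JY}. The map $\sigma$ is analogous to Kleiner's barycentric simplex \cite{Kl}. Gradient flows with variable time appear in \cite[\S2.2]{Pet}, and flows of varying functions produce short retractions in \cite{LP}.

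\subsection*{Step 1} We construct the concave functions.

\begin{lem}\label{lem:concave}
For $0<\alpha<1/2$ there are $s_0>0$ and $G\ge1$ such that for all large $i$ and all $u\in\BB$, there is a $G$-Lipschitz semiconcave function $F_u=F_{i,u}$ on $W_i$ with the following properties, where $V_i=B(K_i,s_0)$.
\begin{enumerate}
\item $F_u$ is $(\alpha-1)$-concave along every minimal geodesic with ends in $V_i$.
\item $F_u-F_{u'}-\langle u-u',\varphi_i\rangle$ is constant on $V_i$.
\item $F_u|_{V_i}$ attains its maximum at a point $\sigma(u)=\sigma_i(u)$, and $\sigma_i(u)\to(u,y_*)$ uniformly in $u$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $m\ge1$. Cover the $(m-1)$-dimensional space $\Sigma_{y_*}Y$ by finitely many open balls of radius $\pi/8$, indexed by $\nu$. For all small $\omega$, each ball contains at least $c\,\omega^{1-m}$ directions of minimal geodesics which are $2\omega$-separated, with $c>0$ independent of $\omega$. Fix $\omega$ so small that this number exceeds $c_m\omega^{2-m}$. Let $Q_\nu$ be the set of points at a small distance $t_0\le1$ from $y_*$ on these geodesics. Then
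\begin{itemize}
\item[(i)] $\#Q_\nu>c_m\omega^{2-m}$, and $\tilde\angle qy_*q'>\omega$ for distinct $q,q'\in Q_\nu$;
\item[(ii)] if $0<|yy_*|<t_0$, then for some $\nu$ we have $|qy|<t_0$ for all $q\in Q_\nu$.
\end{itemize}
For (ii), choose a ball containing a direction from $y_*$ to $y$. Hinge comparison gives $|qy|^2\le t_0^2+|yy_*|^2-\sqrt2\,t_0|yy_*|<t_0^2$. Choose $0<s_1<t_0/4$ so that the angle inequalities in (i) persist when $y_*$ is replaced by any $y$ with $|yy_*|\le s_1$. If $m=0$, we take a single empty set $Q_\nu$, and $t_0=1$, $s_1=1/5$.

For each $q\in\bigcup_\nu Q_\nu$, take compact sets $S_{q,i}\subset W_i$ converging to $\{|w|\le3\}\times\{q\}$, and put $\psi_q=|S_{q,i},\cdot\,|-t_0$. On $B(K_i,s_1)$ this function is $(2/t_0)$-concave for large $i$, and it converges to $(w,y)\mapsto|qy|-t_0$.

\begin{claim}\label{claim:span}
There is $\Lambda>0$ such that for all large $i$, all $\nu$, all $z\in B(K_i,s_1)$ and all $\xi\in\Sigma_z$,
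\[
|d\varphi_i(\xi)|^2+\Lambda\sum_{q\in Q_\nu}d\psi_q(\xi)^2\ge1-\alpha/2.
\]
\end{claim}

Suppose not. Along a subsequence we then find a fixed $\nu$, points $z_i\to(w,y)$ and directions $\xi_i\in\Sigma_{z_i}$ such that
\[
|d\varphi_i(\xi_i)|^2<1-\alpha/2,\qquad d\psi_q(\xi_i)\to0\quad(q\in Q_\nu).
\]
By the first variation formula, $d\psi_q(\xi_i)=-\cos\angle(\xi_i,\zeta_{q,i})$, where $\zeta_{q,i}$ is the direction of a minimal geodesic from $z_i$ to a nearest point $z_{q,i}\in S_{q,i}$. Since $|w|<3$, we have $z_{q,i}\to(w,q)$.

Passing to a further subsequence, the tangent cones $T_{z_i}W_i$ converge to a nonnegatively curved cone of dimension $\le n$. The directions to the strainer points converge to $k$ orthogonal pairs of opposite directions. So the limit is $\R^k\times Y'$, where $Y'$ is a cone of dimension $\le m$, and $d\varphi_i$ converges to the projection to $\R^k$. We may assume that $\xi_i\to(\xi',\xi'')$ and $\zeta_{q,i}\to\zeta_q$. Since $|\xi'|<1$, we have $\xi''\ne0$. This is already a contradiction if $m=0$.

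Let $m\ge1$. The points $z_i$ and $z_{q,i}$ have the same limiting $\R^k$-coordinate, so $\tilde\angle a_i^jz_iz_{q,i}$ and $\tilde\angle b_i^jz_iz_{q,i}$ tend to $\pi/2$. Thus $\zeta_q$ makes an angle $\ge\pi/2$ with both directions of each coordinate axis, and so $\zeta_q\in\{0\}\times Y'$. The unit vectors $\zeta_q$, $q\in Q_\nu$, are orthogonal to $\xi''$ and satisfy $\angle(\zeta_q,\zeta_{q'})\ge\tilde\angle qyq'>\omega$. This contradicts (A2) and (i), and proves the claim.

Choose $\mu>0$ with $4\mu\,\#Q_\nu/t_0\le\alpha/4$ for all $\nu$, and put $\chi(t)=\mu t-\Lambda t^2/2$. Decrease $s_1$ so that $s_1<\mu/(2\Lambda)$. For large $i$, on $B(K_i,s_1)$ we have $\mu/2\le\chi'(\psi_q)\le2\mu$ and $|\varphi_i^j-u^j|\le5$. On this set define
\[
F_u=\min_\nu\Big\{\sum_{q\in Q_\nu}\chi(\psi_q)+\sum_{j=1}^k\Big(6\varphi_i^j-\frac12(\varphi_i^j-u^j)^2\Big)+\sum_{j=1}^k6\bar\varphi_i^j\Big\}.
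\]
Every summand is an increasing function of a distance function. Outside the intervals used here, we modify these functions of one variable so that they are smooth, nondecreasing, and constant beyond slightly larger intervals. This extends $F_u$ to a semiconcave function on $W_i$, with a Lipschitz constant $G$ independent of $i$ and $u$. Property (2) is clear.

Along a unit speed geodesic in $B(K_i,s_1)$, the chain rule, \eqref{eq:strainer} and Claim \ref{claim:span} bound the second derivative of each expression in braces by
\[
\sum_{q\in Q_\nu}\Big(\frac{4\mu}{t_0}-\Lambda\dot\psi_q^2\Big)-|\dot\varphi_i|^2+o(1)\le\frac\alpha4-1+\frac\alpha2+o(1)\le\alpha-1.
\]
The same bound holds for their minimum. Put $s_0=s_1/4$. In $\R^k\times Y$, a minimal geodesic with ends within $s_0$ of $K$ stays within $\sqrt5\,s_0<s_1$ of $K$. Hence, for large $i$, all minimal geodesics with ends in $V_i$ lie in $B(K_i,s_1)$. This proves (1).

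Finally, on the closure of $V_i$ the functions $F_{i,u}$ converge, uniformly in $u$, to
\[
(w,y)\mapsto h(y)-\tfrac12|w-u|^2,\qquad h(y)=\min_\nu\sum_{q\in Q_\nu}\chi(|qy|-t_0).
\]
We have $h(y_*)=0$, and $h(y)<0$ for $0<|yy_*|\le s_0$ by (ii). So $(u,y_*)$ is the only maximum point of the limit, and (3) follows by compactness.
\end{proof}

\subsection*{Step 2} We estimate the gradient flow $\Phi^u_t$ of $F_u$. Put $\lambda=1-\alpha>1/2$.

\begin{lem}\label{lem:flow}
Let $i$ be large, and suppose $|z,\sigma(u)|\le s_0/2$ and $|z',\sigma(u')|\le s_0/2$.
\begin{enumerate}
\item $|\Phi_t^u(z),\sigma(u)|$ is nonincreasing and tends to $0$. We set $\Phi^u_\infty(z)=\sigma(u)$.
\item For $0\le t\le\infty$,
\[
|\Phi_t^u(z),\Phi_t^{u'}(z')|\le e^{-\lambda t}|zz'|+(1-e^{-\lambda t})\frac{1+\alpha}{1-\alpha}|u-u'|.
\]
\item The speed of $\Phi^u_t(z)$ at time $t>0$ is at most
\[
\min\Big\{G,\ \frac{8|z,\sigma(u)|}{t(1+t)}\Big\}.
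\]
\end{enumerate}
\end{lem}

\begin{proof}
For large $i$, the closed $s_0/2$-balls about the points $\sigma(u)$ lie in $V_i$. So (1) follows from \eqref{eq:evi} with $q=\sigma(u)$.

Let $\ell(t)$ be the left side of (2). By \eqref{eq:evi2}, \eqref{eq:strainer} and Lemma \ref{lem:concave}(2), we have $\ell'\le(1+\alpha)|u-u'|-\lambda\ell$ almost everywhere on $\{\ell>0\}$. Integrating gives (2).

Let $S(t)$ be the right speed of $z_t=\Phi_t^u(z)$. Applying (2) with $u=u'$ to two nearby points of this curve, we see that $e^{\lambda t}S(t)$ is nonincreasing. Hence for $0\le t'\le t$,
\[
F_u(\sigma(u))-F_u(z_{t'})\ge F_u(z_t)-F_u(z_{t'})\ge(t-t')S(t)^2.
\]
Integrating \eqref{eq:evi} with $q=\sigma(u)$ over $[0,t]$ now yields $tS(t)\le|z,\sigma(u)|$. Therefore
\[
S(t)\le e^{-\lambda t/2}S(t/2)\le\frac{2|z,\sigma(u)|}{t\,e^{t/4}}\le\frac{8|z,\sigma(u)|}{t(1+t)}.
\]
The bound $S\le G$ holds because $F_u$ is $G$-Lipschitz.
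\end{proof}

\subsection*{Step 3} We choose the flow time and define the correction.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Choose $0<\alpha<1/2$ with $\frac{1+\alpha}{1-\alpha}+2\alpha\le e^\eta$, and apply Lemma \ref{lem:concave}. Put $\beta=\min\{1,s/6,s_0/8\}$, and define $\rho$ by
\[
\Big(1+\frac\beta{2\rho}\Big)^{\alpha/16}=1+\frac{2G}{\alpha\beta}.
\]
Then $\rho<\beta/2$. Define a continuous nonincreasing function $T:[0,\infty)\to[0,\infty]$ by
\[
T(d)=\begin{cases}
\big((1+d/\rho)^{\alpha/16}-1\big)^{-1},&0\le d\le\beta/2,\\
\alpha\max\{\beta-d,0\}/G,&d\ge\beta/2.
\end{cases}
\]
On $(0,\beta/2)$ we have $\log(1+1/T)=\frac\alpha{16}\log(1+d/\rho)$. Differentiating this identity, and the linear formula on $(\beta/2,\beta)$, we obtain
\begin{equation}\label{eq:T1}
|T'(d)|\,\min\Big\{G,\ \frac{16(d+\rho)}{T(d)(1+T(d))}\Big\}\le\alpha
\end{equation}
for $0<d<\beta$, $d\ne\beta/2$. Moreover,
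\begin{equation}\label{eq:T2}
e^{-\lambda T(d)}\le d/\rho\qquad(d\ge0).
\end{equation}
Indeed, for $d\le\beta/2$ the left side is at most $2/T(d)\le\alpha d/(8\rho)$, and for $d\ge\beta/2$ the right side exceeds $1$.

Let $\pr:\R^k\to\BB$ be the nearest point projection. Take $R_i\to\infty$ so slowly that $\varphi_i$ is $(1+o(1))$-Lipschitz on $B(p_i,3R_i)$. Multiply $\pr\circ\,\varphi_i$ by a $(1/R_i)$-Lipschitz cut-off function equal to $1$ on $B(p_i,R_i)$ and to $0$ outside $B(p_i,2R_i)$. The result is a $(1+o(1))$-Lipschitz map $W_i\to\BB$. Since $\BB$ is bounded, its composition with $\theta_i$ is $o(1)$-short. By Lemma \ref{lem:euclid}, there are short maps $u=u_i:r_i^{-1}X_i\to\BB$ which are uniformly $o(1)$-close to $\pr\circ\,\varphi_i\circ\theta_i$ on $B(Z_i,\beta)$.

We may assume $Z_i\ne\emptyset$. Write $\theta=\theta_i$ and $d(x)=|x,Z_i|$. If $d(x)<\beta$, then $|\theta(x),K_i|\le d(x)+\rho+\e_i$. The point of $K$ nearest to $(w,y)$ is $(\pr(w),y_*)$. So Lemma \ref{lem:concave}(3) gives, for large $i$ and all such $x$,
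\begin{equation}\label{eq:near}
|\theta(x),\sigma(u(x))|\le|\theta(x),K_i|+o(1)\le2(d(x)+\rho)\le3\beta<s_0/2.
\end{equation}
We can thus define
\[
\hat\theta(x)=\begin{cases}\Phi^{u(x)}_{T(d(x))}(\theta(x)),&d(x)<\beta,\\ \theta(x),&d(x)\ge\beta.\end{cases}
\]
By \eqref{eq:near} and Lemma \ref{lem:flow}(1), we have $|\hat\theta(x),\theta(x)|\le6\beta\le s$. This proves (C1).

For (C2), we may assume $d(x)\le d(x')$ and $d(x)<\beta$. Put $t=T(d(x'))$. For $d\ge d(x)$, we have $|\theta(x),\sigma(u(x))|\le2(d+\rho)$ by \eqref{eq:near}. Hence Lemma \ref{lem:flow}(3) and \eqref{eq:T1} show that the curve $d\mapsto\Phi^{u(x)}_{T(d)}(\theta(x))$ is $\alpha$-Lipschitz on $[d(x),\infty)$. In particular,
\[
|\hat\theta(x),\Phi_t^{u(x)}(\theta(x))|\le\alpha(d(x')-d(x))\le\alpha|xx'|.
\]
Since $u$ is short, Lemma \ref{lem:flow}(2) gives
\[
|\Phi_t^{u(x)}(\theta(x)),\hat\theta(x')|\le e^{-\lambda t}|\theta(x),\theta(x')|+(1-e^{-\lambda t})\frac{1+\alpha}{1-\alpha}|xx'|.
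\]
This also holds if $d(x')\ge\beta$, because then $t=0$. Adding the two inequalities, we get
\[
|\hat\theta(x),\hat\theta(x')|\le e^{-\lambda t}\ex_0(\theta;x,x')+(e^\eta-\alpha)|xx'|,
\]
which proves the inequality in (C2). If $x$ or $x'$ lies in $Z_i$, then $d(x)=0$ and $d(x')\le|xx'|$. By \eqref{eq:T2}, the first term on the right is then at most $\e_i|xx'|/\rho\le\alpha|xx'|$ for large $i$. This completes (C2).

Finally, let $E$ be extremal, let $d(x)<\beta$, and suppose $|\theta(x),E|\le\e_i$. A point $z'\in E$ nearest to $\theta(x)$ lies within $3\beta+\e_i\le s_0/2$ of $\sigma(u(x))$. Its gradient curve stays in the closed set $E$. Lemma \ref{lem:flow}(2) with $u=u'$ yields
\[
|\hat\theta(x),E|\le e^{-\lambda T(d(x))}|\theta(x),E|.
\]
Since $T(0)=\infty$, this proves (C3).
\end{proof}

\section{Global case}\label{sec:global}

\begin{thm}\label{thm:induction}
For $0\le k\le n$ and $0<\eta\le1/2$, there is $\delta=\delta_k(\eta)\in(0,1)$, depending also on $n$, $v$ and $\ca X$, with the following property. Let $X\in\ca X$, $M\in\ca A(n,v)$, $0<r\le\delta$ and $0<\e\le\delta r$. Let $\theta:X\to M$ be $\e$-short, and let $Z\subset X$. If every point of $\theta(Z)$ has a $(k,\delta)$-strainer of length $>r/\delta$, then $\theta$ has an $(\eta,\eta r)$-correction along $Z$.
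\end{thm}

\begin{proof}
Call this statement, for all $\eta$, $(P_k)$. Let $(P_k')$ be the same statement with the hypothesis on $Z$ replaced by the following: $\theta(Z)\subset B(p,r)$ for some point $p$ having a $(k,\delta)$-strainer of length $>r/\delta$.

\smallskip\noindent
\emph{$(P'_k)$ implies $(P_k)$.}
Take a maximal $r/2$-separated set $\{p_a\}\subset\theta(Z)$, and put $Z_a=Z\cap\theta^{-1}(B(p_a,r/2))$. These sets cover $Z$. By the Bishop--Gromov inequality, the points $p_a$ can be divided into $J=J(n)$ classes, each of which is $7r$-separated. Since $\e\le r$, the sets $Z_a$ in one class are at mutual distances $\ge5r$. This remains true when the metric of $X$ is scaled up.

Let $\delta\le\eta/J$ be so small that $(P'_k)$ applies with $\eta/J$. We treat the classes one after another. After $j<J$ steps we have a $(j\eta/J,j\eta r/J)$-correction of $\theta$ along the sets of the first $j$ classes. It is $\e$-short on $e^{j\eta/J}X$ and $r/2$-close to $\theta$, so it maps each $Z_a$ into $B(p_a,r)$. Apply $(P_k')$ to this map and to each $Z_a$ of the next class, and merge the corrections by Lemma \ref{lem:combine}(2). Lemma \ref{lem:combine}(1) completes the step. After $J$ steps we obtain $(P_k)$.

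\smallskip\noindent
\emph{$(P_n')$ holds, and $(P_{k+1})$ implies $(P'_k)$ for $k<n$.}
Suppose that $(P'_k)$ fails for some $\eta$. Take counterexamples with $\delta_i\to0$, rescale them by $r_i^{-1}$, and pass to a subsequence. We are then in the setting of Section \ref{sec:local}. We have $\e_i$-short maps $\theta_i:r_i^{-1}X_i\to W_i$ with $\e_i\to0$, and sets $Z_i$ with $\theta_i(Z_i)\subset B(p_i,1)$, along which there is no $(\eta,\eta)$-correction.

If $k=n$, then $Y$ is a point, and for each $\rho>0$ we have $B(p_i,1)\subset B(K_i,\rho)$ for large $i$. This contradicts Proposition \ref{prop:local}.

Let $k<n$, and put $\delta=\delta_{k+1}(\eta/2)$. By (A1), only finitely many points $y_1,\dots,y_l$ of the closed unit ball about $y_0$ have no $(1,\delta)$-strainer in $Y$; possibly $l=0$. Here comparison angles in the limit are Euclidean. Put $K^j=\BB\times\{y_j\}$, and take compact sets $K^j_i\to K^j$.

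Start with $s_1=\eta/2$. For $j=1,\dots,l$, let $\rho_j$ be the radius given by Proposition \ref{prop:local} for $y_j$ and the pair $(2^{-j-1}\eta,s_j)$, and put $s_{j+1}=\min\{s_j/2,\rho_j/4\}$. Then
\begin{equation}\label{eq:sums}
s_1+\dots+s_{l+1}\le\eta,\qquad s_{j+1}+\dots+s_{l+1}\le\rho_j/2.
\end{equation}
Define
\[
Z_i^j=Z_i\cap\theta_i^{-1}(B(K_i^j,\rho_j/2))\quad(j\le l),\qquad Z_i^{l+1}=Z_i\setminus\bigcup_{j\le l}Z_i^j.
\]

All limit points of $\theta_i(Z_i^{l+1})$ lie in the compact set
\[
\Omega=\overline{B}((0,y_0),1)\setminus\bigcup_{j\le l}B(K^j,\rho_j/2).
\]
If $(w,y)\in\Omega$, then $y$ is $(1,\delta)$-strained in $Y$, and hence $(w,y)$ is $(k+1,\delta)$-strained in $\R^k\times Y$. The strainer inequalities are strict, so finitely many strainers serve all of $\Omega$, and they lift to $W_i$. Thus there is $\ell>0$ such that, for large $i$, every point of $\theta_i(Z_i^{l+1})$ has a $(k+1,\delta)$-strainer of length $>\ell$ in $W_i$.

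Put $t=\min\{\delta\ell,s_{l+1}\}$. For large $i$ we have $tr_i\le\delta$ and $\e_i\le\delta t$. So $(P_{k+1})$ applies to the original spaces with $r=tr_i$. In the rescaled metrics, it gives an $(\eta/2,s_{l+1})$-correction of $\theta_i$ along $Z_i^{l+1}$.

We now correct along $Z_i^l,Z_i^{l-1},\dots,Z_i^1$, in this order. Each time we scale up the source as in Lemma \ref{lem:combine}(1), so that the current map is $\e_i$-short. When we come to $Z_i^j$, the current map is $\rho_j/2$-close to $\theta_i$ by \eqref{eq:sums}, so it sends $Z_i^j$ into $B(K_i^j,\rho_j)$. For large $i$, Proposition \ref{prop:local} provides a $(2^{-j-1}\eta,s_j)$-correction along $Z_i^j$. By Lemma \ref{lem:combine}(1) and \eqref{eq:sums}, the final map is an $(\eta,\eta)$-correction of $\theta_i$ along $Z_i$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:correct}
For $0<\eta\le1/2$ there is $C_0=C_0(n,v,\ca X,\eta)$ such that the following holds. If $X\in\ca X$, $M\in\ca A(n,v)$ and $0<\e\le1/C_0$, then every $\e$-short map $X\to M$ has an $(\eta,C_0\e)$-correction along every subset of $X$.
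\end{cor}

\begin{proof}
Apply $(P_0)$ with $\delta=\delta_0(\eta)$ and $r=\e/\delta$, and put $C_0=\delta^{-2}$.
\end{proof}

Taking $Z=X$ and $e^\eta\le L$ proves Theorem \ref{thm:approx}.

\begin{rem}
The volume bound on the target is necessary. Let $M$ be a Berger sphere with very short fibers, and let $\theta:S^2\to M$ be a discontinuous section of the Hopf map. A continuous map close to $\theta$ would make a degree one map of $S^2$ factor through $S^3$.
\end{rem}

\section{Proofs of Theorem \ref{thm:main} and Corollaries \ref{cor:tau}, \ref{cor:collapse}}\label{sec:appl}

Let $\eta$ and $C_0$ be as in Corollary \ref{cor:correct} for the class of Alexandrov spaces. We obtain homotopies by correcting a map that jumps from one end to the other.

\begin{lem}\label{lem:homotopy}
Let $M\in\ca A(n,v)$ and $L_1\ge1$. Let $f_0,f_1:M\to M$ be $L_1$-Lipschitz and $\e$-close, where $0<\e\le1/C_0$. Then there is an $e^\eta L_1$-Lipschitz homotopy $H:M\times[-C_0\e,C_0\e]\to M$ from $f_0$ to $f_1$. If $f_0(x)$ and $f_1(x)$ lie in an extremal subset, then so does $H(x,t)$ for all $t$.
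\end{lem}

\begin{proof}
The space $X=(L_1M)\times\R$ has curvature $\ge-1$. Define $\Theta(x,t)=f_0(x)$ for $t<0$ and $\Theta(x,t)=f_1(x)$ for $t\ge0$. Then $\Theta:X\to M$ is $\e$-short. Let $H$ be an $(\eta,C_0\e)$-correction of $\Theta$ along $M\times\{0\}$. By (C2), $H$ is $e^\eta$-Lipschitz on each of the closed sets $\{t\le0\}$ and $\{t\ge0\}$, and hence on the geodesic space $X$. The end values are given by (C1), and the last assertion by (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eta$ with $e^{3\eta}\le L$, and put $C=2C_0(4C_0+5)$. For each $y\in M'$, choose $\theta'(y)\in M$ with $|\theta(\theta'(y)),y|<\e$. Then $\theta'$ is $3\e$-short, and $|\theta'(\theta(x)),x|<2\e$ for all $x\in M$.

Let $f$ be an $(\eta,C_0\e)$-correction of $\theta$ along $M$, and let $g$ be an $(\eta,3C_0\e)$-correction of $\theta'$ along $M'$. Both are $e^\eta$-Lipschitz, and (2) holds. We have
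\[
|g(f(x)),x|\le3C_0\e+|\theta'(f(x)),\theta'(\theta(x))|+2\e\le(4C_0+5)\e,
\]
and the same bound holds for $|f(g(y)),y|$. Lemma \ref{lem:homotopy} with $L_1=e^{2\eta}$ gives $H$ and $H'$, defined on an interval of length $C\e$.

For $E$ and $E'$ as in (3), we have $\theta(E)\subset B(E',\e)$ and $\theta'(E')\subset B(E,3\e)$. So (C3) gives $f(E)\subset E'$ and $g(E')\subset E$. Lemma \ref{lem:homotopy} gives the remaining inclusions.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:tau} and \ref{cor:collapse}]
For small $\e$, let $j$ be the largest positive integer $\le1/\e$ with $C(n,v,1+1/j)\le\e^{-1/2}$. Then $j\to\infty$ as $\e\to0$. Theorem \ref{thm:main} with $L=1+1/j$ gives Corollary \ref{cor:tau}, the displacement being at most $\sqrt\e$. In Corollary \ref{cor:collapse}, the space $M$ is a point or belongs to some $\ca A(n,v)$, and we use Theorem \ref{thm:approx} in the same way.
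\end{proof}

\section{Gluing with an almost isometry}\label{sec:gluing}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Choose $\eta$ with $e^{3\eta}L_0\le L$, and put $Z=M\setminus B(A,C_0\e)$. Let $f$ be an $(\eta,C_0\e)$-correction of the $\e$-short map $\theta:L_0M\to M'$ along $Z$. By (C1), $f=\theta$ on $A$. For two points outside $Z$, the quantity $\ex_0$ of $\theta:L_0M\to M'$ vanishes by assumption. So (C2) shows that $f:M\to M'$ is $e^\eta L_0$-Lipschitz. The rest of the proof of Theorem \ref{thm:main}(1) applies with $L_1=e^{2\eta}L_0$.
\end{proof}

For example, let $M$ be compact, and let $D$ be a closed domain consisting of $(n,\delta)$-strained points, with $\delta$ small. For small $\e$, a fixed neighborhood of $D$ has a $(1+\tau(\delta))$-bi-Lipschitz embedding into $M'$ which is $\tau(\e)$-close to $\theta$ (\cite[9.8]{BGP}, \cite{Ya}). Replace $\theta$ by this embedding on that neighborhood, and apply Theorem \ref{thm:gluing}. We conclude that, for small $\e$, the almost isometry on $D$ extends to a homotopy equivalence which is $(1+\tau(\delta))$-Lipschitz on all of $M$.

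\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

Put $t_0=\pi/4$. Fix a smooth function $0\le\chi\le1/10$ with compact support in $(\pi/6,\pi/3)$ and with $\chi(t_0)=1/10$. For small $r>0$, consider the metric
\[
g_r=dt^2+\phi_r(t)^2g_{S^{n-1}},\qquad\phi_r(t)=\sin t-r^2\chi(t)\cos\frac{t-t_0}r,
\]
where $0\le t\le\pi$. Its sectional curvatures lie between $-\phi_r''/\phi_r$ and $(1-\phi_r'^2)/\phi_r^2$, and hence in $[1/2,2]$. Let $g_0$ be the round metric, with $\phi_0=\sin$.

We first compare the distances. Let $\gamma(s)$ be a unit speed minimal geodesic of one of the two metrics, and let $\phi$ be the warping function of that metric. The lengths of $\gamma$ in $g_r$ and $g_0$ differ by
\begin{equation}\label{eq:length}
\pm r^2\int\frac{\chi(t)}{\sin t}\,(1-\dot t^2)\cos\frac{t-t_0}r\,ds+O(r^4).
\end{equation}
In the band $\pi/6\le t\le\pi/3$ we have $\ddot t=(\phi'/\phi)(1-\dot t^2)$ and $1/2\le\phi'/\phi\le2$. Since $\gamma$ has bounded length, only a bounded number of its maximal arcs in the band meet the support of $\chi$. Along each such arc $\dot t$ is monotone. So the arc splits into at most three intervals, on each of which $|\dot t|\ge1/2$ or $\ddot t\ge3/8$.

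The amplitude $\chi(t)(1-\dot t^2)/\sin t$ and its derivative in $s$ are bounded. By the first and second derivative forms of van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}, these intervals contribute $O(r)$ and $O(r^{1/2})$, respectively, to the integral in \eqref{eq:length}. Thus the identity is a $C_1r^{5/2}$-approximation for some constant $C_1$.

Now let $f:(S^n,g_r)\to(S^n,g_0)$ be an $L$-Lipschitz homotopy equivalence. We show that $L\ge1+c_1r^2$ for a constant $c_1>0$; for this we may assume $1\le L\le1+r$. The hypersurface $\Gamma=\{t=t_0\}$ bounds two closed caps $D_\pm$. Let $a_0$ be the $(n-1)$-volume of $\Gamma$, and $A_\pm$ the volumes of $D_\pm$, all with respect to $g_0$. With respect to $g_r$, the hypersurface $\Gamma$ has volume at most $a_0-c_2r^2$ with $c_2>0$. The caps have volumes $A_\pm+O(r^3)$, by integration by parts.

Outside $f(\Gamma)$, the degrees of $f|_{D_+}$ and $f|_{D_-}$ are locally constant and add up to $\pm1$. Let $U$ be the open set where the first is nonzero. Then
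\[
U\subset f(D_+),\qquad S^n\setminus U\subset f(D_-),\qquad\partial U\subset f(\Gamma).
\]
The first two inclusions give $\vol U=A_++O(L-1+r^3)$. By the isoperimetric inequality on the round sphere, $\ca H^{n-1}(\partial U)$ is at least the boundary volume of a round cap with the same volume as $U$. Therefore
\[
L^{n-1}(a_0-c_2r^2)\ge\ca H^{n-1}(\partial U)\ge a_0-C_2(L-1+r^3).
\]
For small $r$ this yields $L-1\ge c_1r^2$. Putting $\e=C_1r^{5/2}$ completes the proof. \qed

\section{Further problems}

Two questions are left open. First, our constants come from a compactness argument, and we obtain no explicit upper bound for $\tau(\e)$ in Corollary \ref{cor:tau}. Can one take $\tau(\e)=C\e^a$ with $a>0$? For $n\ge2$ and small $v$, Theorem \ref{thm:rate} forces $a\le4/5$. Second, can $f$ in Theorem \ref{thm:main}, without condition (3), be chosen to be a homeomorphism? Its inverse cannot in general be $L$-Lipschitz, but in view of \cite{Le} one may expect it to have a Lipschitz constant depending only on $n$, $v$ and $L$.

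\end{document}
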